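\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Radical factorization without localization]{Radical factorization in multiplicative lattices without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Olberding and Reinhart that characterizes the principally generated $C$-lattice domains whose elements are products of radical elements. The factorization comes in closed form from a single residuation identity, and no localization theory is needed. The proof also shows that if the compact elements have radical factorizations, then all elements do.
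\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the factorization of ideals into radical ideals, in the setting of abstract ideal theory. An integral domain in which every ideal has such a factorization is called an SP-domain. Vaughan and Yeagy \cite{VY} showed that these domains are almost Dedekind, and Olberding \cite{Olb} determined which almost Dedekind domains occur; for later developments see \cite{AD,HOR,OR2}. Olberding and Reinhart \cite[Theorem 4.6]{OR} unified much of the theory by proving that six conditions on a principally generated $C$-lattice domain are equivalent. Their characterizations for rings, monoids and star operations rest on this theorem.

The proof in \cite{OR} uses the localization theory of $C$-lattices and has three substantial parts. The first constructs factorizations by repeatedly dividing an element by its radical, and checks locally that the division is possible and that the process can be stopped. The second shows that radical factorization forces dimension at most one. The third draws the same conclusion from the invertibility of the radicals of nonzero compact elements, by way of a principal ideal theorem and a recursive proof that invertible elements are locally comparable. Dumitrescu observed (see the comment after \cite[Lemma 4.4]{OR}) that the second part can be shortened by adapting \cite[Theorem 3.3]{AD}. That argument localizes at a suitable prime and produces a generator of the maximal ideal; a lattice version, for a related factorization property, appears in \cite[Theorem 14]{AD2}.

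Our goal is to prove the whole theorem directly from the definitions. In place of the first part we use the identity
\[
x=(r\vee x)(x:r),
\]
which holds for every element $x$ when $r$ is invertible, radical and zero-dimensional. Iterating it gives the factorization, the ordering of the factors, and the invertibility of nonzero compact elements and their radicals, all at once. The other two parts are reduced to the fact that an invertible radical element has no proper square factor. For the third part the reduction takes a few lines. For the second it is a descent on the number of generators of a compact element. Since only compact elements are factored along the way, we obtain a seventh equivalent condition, which we have not found in the literature.

Section 2 contains the definitions and the standard facts that we need, with proofs. The identity is proved in Section 3 and the main result, Theorem~\ref{main}, in Section 4. Section 5 interprets the result for integral domains. References are given for attribution only; no proof depends on them.

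All monoids below are commutative, all lattices satisfy $0\ne1$, and $\mathbb{N}=\{1,2,\ldots\}$.

\section{Multiplicative lattices}

We follow the terminology of \cite{OR}, including the prefix $\ell$ for notions that refer to the lattice. Everything in this section is well known; see \cite{And,Dil} and \cite[Section 2]{OR}.

\begin{definition}
A {\it multiplicative lattice} is a complete lattice $\mathcal{L}$, with bottom $0$ and top $1$, together with a monoid multiplication that has identity $1$ and distributes over arbitrary joins. It is a {\it lattice domain} if products of nonzero elements are nonzero. An element $c$ is {\it compact} if $c\le\bigvee S$ implies $c\le\bigvee F$ for some finite $F\subseteq S$. We call $\mathcal{L}$ a {\it $C$-lattice} if $1$ is compact, products of compact elements are compact, and each element is a join of compact elements.
\end{definition}

\begin{notation}
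For $x,y\in\mathcal{L}$, the largest element $a$ with $ax\le y$ is denoted by $(y:x)$; thus $((y:x):z)=(y:xz)$. The join of all elements having a power below $x$ is denoted by $\sqrt{x}$.
\end{notation}

An element $x$ is {\it $\ell$-radical} if $x=\sqrt{x}$ or, equivalently, if $y^2\le x$ implies $y\le x$. Meets of $\ell$-radical elements are therefore $\ell$-radical. An element $p\ne1$ is {\it $\ell$-prime} if $ab\le p$ implies $a\le p$ or $b\le p$. An element is {\it zero-dimensional} if all $\ell$-primes above it are maximal in $\mathcal{L}\setminus\{1\}$. For a lattice domain, $\dim\mathcal{L}\le1$ means that there is no chain $0<p<m$ of $\ell$-primes.

In a $C$-lattice, $y^n$ is the directed join of the elements $c^n$ with $c\le y$ compact. Hence a compact element below $y^n$ is below one such $c^n$. Likewise the join defining $\sqrt{x}$ is directed, so a compact element is below $\sqrt{x}$ exactly when it has a power below $x$. It follows that $\sqrt{x}$ is the least $\ell$-radical element above $x$. We use these facts without further mention.

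\begin{definition}
An element $x$ is {\it $\ell$-principal} if for all $a,z\in\mathcal{L}$,
\begin{align}
z\wedge ax&=((z:x)\wedge a)x,\tag{M}\\
((ax\vee z):x)&=a\vee(z:x).\tag{J}
\end{align}
It is {\it cancellative} if $ax\le bx$ implies $a\le b$, and {\it $\ell$-invertible} if it is both $\ell$-principal and cancellative. If the $\ell$-principal elements generate $\mathcal{L}$ under joins, then $\mathcal{L}$ is {\it principally generated}.
\end{definition}

In a lattice domain, (J) with $z=0$ shows that the $\ell$-invertible elements are precisely the nonzero $\ell$-principal ones.

\begin{lemma}\label{inv}
Let $x$ and $y$ be elements of a $C$-lattice.
\begin{enumerate}
\item $x$ is $\ell$-invertible if and only if it is cancellative, satisfies {\rm(J)} and divides every element below it. In this case $x\wedge z=x(z:x)$ for all $z$.
\item $xy$ is $\ell$-invertible exactly when both $x$ and $y$ are.
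\item If $x$ is $\ell$-invertible, then $x$ is compact, and $y$ is compact whenever $xy$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Taking $a=1$ in (M) gives the formula and the divisibility. Conversely, write $z\wedge ax=tx$. Then $t\le(z:x)$, and $t\le a$ by cancellation. This is the nontrivial inequality in (M).

(2) We use (1). Clearly $xy$ is cancellative exactly when $x$ and $y$ are. Let $x,y$ be $\ell$-invertible. If $z\le xy$, then $z=xt$ with $t\le y$, so $xy$ divides $z$. Also, for all $a,z$,
\[
((axy\vee z):xy)=((ay\vee(z:x)):y)=a\vee(z:xy).
\]
Now let $xy$ be $\ell$-invertible. If $z\le x$, then $zy=xyt$ for some $t$, so $z=xt$. Also, for all $a,z$,
\[
((ax\vee z):x)=((axy\vee zy):xy)=a\vee(zy:xy)=a\vee(z:x).
\]

(3) By (1), $x$ is a join of compact elements of the form $xt_i$. Cancellation gives $\bigvee t_i=1$, so finitely many $t_i$ have join $1$, and $x$ is a finite join of compact elements. If $xy$ is compact and $y\le\bigvee S$, then $xy\le x\bigvee F$ for some finite $F\subseteq S$, and we cancel $x$.
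\end{proof}

\begin{lemma}\label{prime}
Let $x$ be an element of a $C$-lattice.
\begin{enumerate}
\item Let $S$ be a multiplicatively closed set of compact elements with $1\in S$. If no member of $S$ is below $x$, then there is an $\ell$-prime $p\ge x$ with no member of $S$ below it. In particular, each $x\ne1$ is below an $\ell$-prime.
\item Each $\ell$-prime above $x$ is above an $\ell$-prime that is minimal above $x$.
\item If $q$ is an $\ell$-prime minimal above $x$ and $c\le q$ is compact, then $(\sqrt{x}:c)\not\le q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By compactness and Zorn's lemma, some $p\ge x$ is maximal with respect to being above no member of $S$. If $a,b\not\le p$, there are $s,t\in S$ with $s\le a\vee p$ and $t\le b\vee p$. Then $st\le ab\vee p$, so $ab\not\le p$.

(2) The meet of a nonempty chain of $\ell$-primes is $\ell$-prime, so Zorn's lemma applies.

(3) Let $S=\{wc^n\mid w\text{ compact},\ w\not\le q,\ n\ge0\}$. An $\ell$-prime above no member of $S$ is strictly below $q$, and hence is not above $x$. By (1), some $wc^n\in S$ is below $x$, and then $wc\le\sqrt{x}$.
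\end{proof}

\section{A factorization formula in $C$-lattices}

In this section we factor every element that lies above a power of a zero-dimensional $\ell$-invertible $\ell$-radical element. The starting point, equation (\ref{regular}) below, is the lattice form of the classical fact that a reduced zero-dimensional ring is von Neumann regular. In the proof of \cite[Theorem 2.12]{AD}, which adapts \cite[Theorem 2.1]{Olb}, a factor $I+C$ with $C$ radical is split off a finitely generated ideal $I$, in a ring already known to be Pr\"ufer. Statement (2) of the next theorem splits off the same factor with neither hypothesis and identifies a cofactor.

\begin{theorem}\label{identity}
Let $r$ be a zero-dimensional $\ell$-invertible $\ell$-radical element of a $C$-lattice $\mathcal{L}$.
\begin{enumerate}
\item Every element above $r$ is $\ell$-radical.
\item $x=(r\vee x)(x:r)$ for every $x\in\mathcal{L}$.
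\item $r\vee c$ is $\ell$-invertible for every compact $c\in\mathcal{L}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c$ be compact. An $\ell$-prime above $c\vee(r:c)$ would be above $r$, hence minimal above $r$, which Lemma~\ref{prime}(3) forbids. Thus
\begin{equation}\label{regular}
c\vee(r:c)=1.
\end{equation}
Multiplying by $c$ gives $c\le c^2\vee(r\wedge c)$. Taking the join over all compact $c\le x$, we obtain
\begin{equation}\label{square}
x\le x^2\vee(r\wedge x)\quad\text{for all }x\in\mathcal{L}.
\end{equation}

(1) If $r\le y$ and $x^2\le y$, then $x\le y$ by (\ref{square}).

(2) Since $x\le(x:r)$ and $r\wedge x=r(x:r)$, inequality (\ref{square}) gives
\[
x\le x(x:r)\vee r(x:r)\le x.
\]

(3) Multiplying (\ref{regular}) by $r$ and using $r\le(r:c)$ gives
\[
r=rc\vee r(r:c)\le(r\vee c)(r:c)\le r.
\]
Hence $r\vee c$ is a factor of $r$, and Lemma~\ref{inv}(2) applies.
\end{proof}

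\begin{corollary}\label{formula}
Let $r$ be as in Theorem~\ref{identity}, and suppose that $r^n\le x$ with $n\in\mathbb{N}$. Then the elements $x_i=r\vee(x:r^{i-1})$ are $\ell$-radical, and
\[
x=x_1\cdots x_n,\qquad \sqrt{x}=x_1\le\cdots\le x_n.
\]
If $x$ is compact, then $x$ and $\sqrt{x}$ are $\ell$-invertible.
\end{corollary}

\begin{proof}
The $x_i$ ascend, and by Theorem~\ref{identity} they are $\ell$-radical and satisfy
\[
(x:r^{i-1})=x_i(x:r^i).
\]
As $(x:r^n)=1$, we get $x=x_1\cdots x_n$. Thus $x_1^n\le x\le x_1$, so $x_1=\sqrt{x}$. If $(x:r^{i-1})$ is compact, then $x_i$ is $\ell$-invertible by Theorem~\ref{identity}(3), and so $(x:r^i)$ is compact by Lemma~\ref{inv}(3). For compact $x$ it follows by induction that all the $x_i$, and hence their product, are $\ell$-invertible.
\end{proof}

\section{The characterization for lattice domains}

We now prove the theorem of Olberding and Reinhart. After Corollary~\ref{formula}, the main task is to bound the dimension, and for this we use three lemmas. The first says that $\ell$-invertible $\ell$-radical elements are squarefree; its computation is taken from the proof of \cite[Theorem 2.6]{AD}. The second is the familiar observation that a product of radical ideals behaves at a minimal prime like a power of that prime (cf.\ the proof of \cite[Lemma 4.2]{OR}).

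\begin{lemma}\label{squarefree}
Let $r$ and $x$ be $\ell$-invertible elements of a $C$-lattice, with $r$ $\ell$-radical. If $wr\le x^2$, then $w\le x$.
\end{lemma}

\begin{proof}
Write $wr=x^2d$. Then $(xd)^2\le r$, so $xd\le r$. Hence $wr\le xr$, and we cancel $r$.
\end{proof}

\begin{lemma}\label{power}
In a $C$-lattice, let $y$ be a product of $\ell$-radical elements and let $q$ be an $\ell$-prime minimal above $y$. Then there is $n\in\mathbb{N}$ such that $y\le q^n$ and $(y:z)\not\le q$ for every compact $z\le q^n$.
\end{lemma}

\begin{proof}
Write $y=vu_1\cdots u_n$, where the $u_i$ are the $\ell$-radical factors below $q$ and $v\not\le q$ is the product of the others. Then $v(\sqrt{y})^n\le y\le q^n$. Given $z$, choose a compact $c\le q$ with $z\le c^n$. By Lemma~\ref{prime}(3), $s=(\sqrt{y}:c)\not\le q$. Thus $vs^n\not\le q$, while $vs^nz\le v(sc)^n\le y$.
\end{proof}

\begin{lemma}\label{descent}
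Let $\mathcal{L}$ be a principally generated $C$-lattice domain whose compact elements are products of $\ell$-radical elements. If $r$ is $\ell$-invertible and $\ell$-radical, then $r\not\le m^2$ for every $\ell$-prime $m$.
\end{lemma}

\begin{proof}
Suppose that $r\le m^2$. Then there are an $\ell$-prime $q$, an element $w\not\le q$ and $\ell$-invertible elements $x_1,\ldots,x_k\le q$, with $k\ge1$, such that
\[
wr\le(x_1\vee\cdots\vee x_k)^2;
\]
indeed, as $r$ is compact, we can take $q=m$ and $w=1$. Among all such data choose one with $k$ least. By Lemma~\ref{squarefree}, $k\ge2$. Shrinking $q$, we may assume that it is minimal above $x_1\vee\cdots\vee x_k$.

For $i=1,2$, set $d_i=\bigvee_{j\ne i}x_j$ and $y_i=x_i^2\vee d_i$. Each $y_i$ is compact and $q$ is minimal above it, so Lemma~\ref{power} provides an exponent $n_i$ for $y_i$. By symmetry assume that $n_1\le n_2$. Then $x_1\le y_2\le q^{n_1}$, so by that lemma and (J),
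\[
x_1\vee(d_1:x_1)=(y_1:x_1)\not\le q.
\]
Hence $t=(d_1:x_1)\not\le q$. But $t(x_1\vee d_1)\le d_1$, and so
\[
(t^2w)r\le d_1^2=(x_2\vee\cdots\vee x_k)^2.
\]
Since $t^2w\not\le q$, this contradicts the choice of $k$.
\end{proof}

The equivalence of (1)--(6) below is \cite[Theorem 4.6]{OR}, with the same numbering. Statement (7) is the additional condition.

\begin{theorem}\label{main}
Let $\mathcal{L}$ be a principally generated $C$-lattice domain. Then the following conditions are equivalent.
\begin{enumerate}
\item $\mathcal{L}$ is radical factorial, that is, all its elements are products of $\ell$-radical elements.
\item $\dim\mathcal{L}\le1$, and all $\ell$-invertible elements are products of $\ell$-radical elements.
\item If $p\ne0$ is $\ell$-prime, then $p$ is maximal and some $\ell$-invertible $\ell$-radical element lies below $p$.
\item Every $x\in\mathcal{L}$ can be written as $x=x_1\cdots x_n$ with $\ell$-radical elements $x_1\le\cdots\le x_n$.
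\item $\sqrt{c}$ is $\ell$-invertible for every compact $c\ne0$.
\item For every compact $c$, the element $\sqrt{c}$ is compact, and $c$ is $\ell$-invertible unless $c=0$.
\item All compact elements are products of $\ell$-radical elements.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (4) $\Rightarrow$ (1) $\Rightarrow$ (7) and (6) $\Rightarrow$ (5) are immediate.

(7) $\Rightarrow$ (2) The $\ell$-invertible elements are compact, so they are products of $\ell$-radical elements. Let $p\ne0$ be $\ell$-prime, and factor an $\ell$-invertible element below $p$. One of the $\ell$-radical factors, say $r$, is below $p$, and $r$ is $\ell$-invertible by Lemma~\ref{inv}(2).

Suppose that $p<m$ with $m$ $\ell$-prime, and choose an $\ell$-invertible $x\le m$ with $x\not\le p$. The compact element $x^2\vee r$ is below $m$ but, by Lemma~\ref{descent}, not below $m^2$. So exactly one factor in a radical factorization of it is below $m$, and we can write $x^2\vee r=uv$ with $u$ $\ell$-radical and $v\not\le m$. From $x^2\le u$ we get $x\le u$, and hence
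\[
v\le((x^2\vee r):x)=x\vee(r:x)\le x\vee p\le m,
\]
a contradiction.

(2) $\Rightarrow$ (3) A nonzero $\ell$-prime is maximal, because $\dim\mathcal{L}\le1$ and every element other than $1$ is below an $\ell$-prime. An $\ell$-invertible $\ell$-radical element below it is obtained as at the start of the preceding step.

(3) $\Rightarrow$ (4) and (6) Since $\sqrt{0}=0$, we need only treat elements $x\ne0$. Let $S$ be the set of finite products of $\ell$-invertible $\ell$-radical elements. By (3), every $\ell$-prime above $x$ is above a member of $S$. So Lemma~\ref{prime}(1) yields $\ell$-invertible $\ell$-radical elements $r_1,\ldots,r_n$ with $r_1\cdots r_n\le x$.

Any two $\ell$-invertible $\ell$-radical elements $s,t$ are zero-dimensional by (3). Thus $s=(t\vee s)(s:t)$ by Theorem~\ref{identity}(2), so $(s:t)$ is $\ell$-invertible, and hence so is $s\wedge t=t(s:t)$. By induction, $r=r_1\wedge\cdots\wedge r_n$ is $\ell$-invertible and $\ell$-radical. It is zero-dimensional and $r^n\le x$, so Corollary~\ref{formula} gives (4). As $\ell$-invertible elements are compact, it also gives (6).

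(5) $\Rightarrow$ (3) Let $p\ne0$ be $\ell$-prime, and take a nonzero compact $c\le p$. Then $r=\sqrt{c}\le p$ is $\ell$-invertible and $\ell$-radical. If $p$ is not maximal, choose an $\ell$-prime $m>p$ and a compact $x\le m$ with $x\not\le p$. By (5), $a=\sqrt{r\vee x}\le m$ is $\ell$-invertible, so $r=ab$ for some $b$. Here $b\le p$, because $a\not\le p$. Both $a$ and $b$ are $\ell$-invertible, hence compact, so $e=\sqrt{a\vee b}\le m$ is $\ell$-invertible by (5). Now $r=ab\le e^2$, and Lemma~\ref{squarefree} gives $e=1$, a contradiction.
\end{proof}

\begin{remark}
The device of factoring $x^2\vee p$, with $p$ prime, is used in \cite[Theorems 2.6 and 3.3]{AD} and \cite[Lemma 4.2]{OR}. That element need not be compact. Lemma~\ref{descent} lets us apply the device to the compact element $x^2\vee r$ instead, and this is why (7) suffices.
\end{remark}

\begin{remark}
The intermediate results \cite[Theorem 3.1 and Lemma 4.4]{OR} allow zero divisors and are more general than Theorem~\ref{main} requires. We have neither used them nor reproved them in that generality.
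\end{remark}

\section{An application to integral domains}

We close by translating condition (7) and the formula of Section 3 into statements about ideals. Residuals are taken inside the ring.

\begin{corollary}
An integral domain $R$ is an SP-domain if and only if every finitely generated ideal of $R$ is a product of radical ideals. In that case each nonzero ideal $I$ contains a power $J^n$ of an invertible radical ideal $J$, and
\[
I=(J+I)\,\bigl(J+(I:J)\bigr)\cdots\bigl(J+(I:J^{n-1})\bigr)
\]
is a factorization of $I$ into an ascending sequence of radical ideals.
\end{corollary}

\begin{proof}
The ideals of $R$ form a $C$-lattice domain in which the compact elements are the finitely generated ideals and the $\ell$-radical elements are the radical ideals. A nonzero principal ideal satisfies the conditions of Lemma~\ref{inv}(1), so this lattice is principally generated. An $\ell$-invertible ideal divides any nonzero principal ideal that it contains, and so is invertible. Now apply Theorem~\ref{main}, taking for $J$ the element $r$ constructed in the proof of (3) $\Rightarrow$ (4), and use Corollary~\ref{formula}.
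\end{proof}

\end{document}
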